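\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\G}{\Gamma}
\newcommand{\porb}{\pi^{\mathrm{orb}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
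\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Flat connections without pencils]{Flat connections without pencils:
vanishing resonance and higher rank universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold, the rank $1$ resonance variety and the
non-abelian $\sl_2$-valued flat connections all come from pencils. We show
that this principle breaks down in higher rank. We construct a smooth
projective surface which has no non-constant map to a curve of positive genus,
and whose holonomy Lie algebra maps onto $\sl_n$ for every even $n\ge 4$. It
also maps onto $\sl_n(R)$, for every finitely generated associative algebra
$R$ and every large even $n$. The trivial representation of the fundamental
group deforms to Zariski dense representations that do not factor through
curves, even virtually. This K\"ahler group has a finitely generated commutator
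subgroup, yet its lower central series ranks grow exponentially.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Flat connections and jump loci}
Let $X$ be a compact, connected K\"ahler manifold, and let
$A=H^{\bullet}(X,\C)$, with zero differential. For a Lie algebra $\g$, the
\emph{flat connections} on $A$ form the cone
\[
\F(A,\g)=\{\omega\in A^1\otimes\g \mid [\omega,\omega]=0\}.
\]
If $\g$ is the Lie algebra of a linear algebraic group $G$, the germ of this
cone at $0$ is isomorphic to the germ of $\Hom(\pi_1(X),G)$ at the trivial
representation \cite{GM, DP14}.

The \emph{holonomy Lie algebra} $\h(X)$ is the free Lie algebra on
$H_1(X,\C)$, modulo the ideal generated by the image of the dual of the cup
product. Viewing $\omega$ as a linear map $H_1(X,\C)\to\g$ gives an
identification
\begin{equation}
\label{eq:holo}
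\F(A,\g)=\Hom_{\mathrm{Lie}}(\h(X),\g),
\end{equation}
see \cite[Proposition 4.5]{MPPS}. Given a representation
$\theta\colon\g\to\gl(V)$, the \emph{resonance variety} $\RR^1_r(A,\theta)$
consists of the flat connections for which the complex
$(A\otimes V,\theta(\omega))$ has first cohomology of dimension at least $r$.
In rank $1$ we write $\RR^1_r(X)\subseteq H^1(X,\C)$. The
\emph{characteristic variety} $\VV^1_1(X)$ is the set of rank $1$ local
systems with non-zero first cohomology.

\subsection{From rank one to higher ranks}
M\u acinic, Papadima, Popescu, and Suciu \cite{MPPS} ask to what extent the
rank $1$ jump loci control those of higher rank. The rank $1$ loci are governed
by pencils. The positive-dimensional components of $\RR^1_1(X)$ are the
subspaces $f^*H^1(C,\C)$, and they correspond bijectively to the fibrations
$f\colon X\to C$ with connected fibers onto curves of genus at least $2$, up to
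isomorphism of the target \cite{Ar, DPS}.

In rank $2$ the control is complete. By \cite[Corollary 7.2]{MPPS}, an
$\sl_2$-valued flat connection on a projective manifold either has the form
$\eta\otimes g$, or is pulled back along such a fibration. Papadima and Suciu
\cite{PS19, PS20} obtain the corresponding description of
$\Hom(\pi_1(X),\SL_2)$ near $1$. Global results in rank $2$ are due to Corlette
and Simpson \cite{CS} and, for the jump loci, to Tran \cite{Tr}.

The rank $2$ decomposition is known not to extend verbatim. It fails for
$\SL_n$, $n\ge3$, on certain non-compact surfaces whose groups are central
extensions of orbifold curve groups \cite{PS20}. There are also projective
manifolds without pencils whose holonomy Lie algebra is non-abelian and
$2$-step nilpotent \cite{Ca, CT}. In those examples, all irreducible
deformations of the trivial representation in rank at least $2$ still come,
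projectively, from curves. Hypergeometric connections on arrangement
complements do not come from a single curve, but they live on non-compact
varieties with many pencils. Finally, Simpson \cite{Si} constructs families of
local systems on projective manifolds that do not come from curves, by a method
which gives no control at the trivial representation.

This leaves the main part of the question open: can a compact K\"ahler manifold
with $\RR^1_1(X)=\{0\}$ carry a flat connection which generates a simple Lie
algebra?

\subsection{Overview of results}
We show that it can, and that a single surface carries such connections in
arbitrarily large rank. For a unital associative $\C$-algebra $R$, let
$\sl_n(R)$ be the Lie subalgebra of $M_n(R)$ generated by the matrices
$rE_{kl}$ with $r\in R$ and $k\ne l$.

\begin{theorem}
\label{thm:main}
There is a smooth, connected, complex projective surface $Y$ with the following
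properties.
\begin{enumerate}
\item \label{m1}
Every holomorphic map from $Y$ to a curve of positive genus is constant.
Moreover, $\RR^1_1(Y)=\{0\}$, the set $\VV^1_1(Y)$ is finite, and the
commutator subgroup of $\pi_1(Y)$ is finitely generated.
\item \label{m2}
If $R$ is a unital associative $\C$-algebra on $m\ge 0$ generators, then
$\h(Y)$ maps onto $\sl_n(R)$ for every even $n\ge 2m+4$. In particular,
$\h(Y)$ maps onto $\sl_n(\C)$ for every even $n\ge 4$.
\end{enumerate}
\end{theorem}

In degree $1$, the rank $1$ resonance varieties of $Y$ are those of an abelian
variety, and so is the variety of $\sl_2$-valued flat connections. The higher
rank loci are entirely different.

\begin{theorem}
\label{thm:reps}
Let $A=H^{\bullet}(Y,\C)$. For every even $n\ge4$, there is an $\sl_n$-valued
holomorphic $1$-form $\omega$ on $Y$ with $\omega\wedge\omega=0$, such that the
following hold.
\begin{enumerate}
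\item \label{r1}
The connection $\omega$ lies in $\RR^1_n(A,\theta)$, where $\theta$ is the
defining representation.
\item \label{r2}
The monodromy $\varrho_s\colon\pi_1(Y)\to\SL_n(\C)$ of $d-s\omega$, which is
trivial for $s=0$, has Zariski dense image for all small $s\ne0$.
\item \label{r3}
For $s\neq 0$, there is no finite \'etale cover of $Y$ on which the
projectivization of $\varrho_s$ factors through a map to an orbifold curve.
\end{enumerate}
\end{theorem}

Thus the Castelnuovo--de Franchis theorem, which holds for $2\times2$ matrices
of $1$-forms by the result of \cite{MPPS} quoted above, fails for $4\times 4$
matrices, even irreducible ones.

\subsection{Non-fibered K\"ahler groups}
Following \cite{Am}, call $\pi_1(X)$ \emph{non-fibered} if $X$ does not map
onto a curve of genus at least $2$. For such a group, the lower central series
quotients of the maximal metabelian quotient are eventually finite; effective
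bounds are given in \cite{AFPRW}. Our example shows that nothing of the sort
holds for the group itself.

\begin{theorem}
\label{thm:lcs}
For every $k\ge1$, the $k$-th lower central series quotient of $\pi_1(Y)$ has
rank at least $6\cdot 2^k$.
\end{theorem}

To our knowledge, this is the first non-fibered K\"ahler group shown to have an
infinite-dimensional Malcev Lie algebra.

\subsection{The construction}
The surface $Y$ is a Galois cover of $\PP^1\times\PP^1$ branched along $13$
curves, in the spirit of Hirzebruch's covers \cite{Hi}. It is defined in
\S\ref{sect:surface} by three hypergeometric systems of Schwarz's icosahedral
type. In \S\ref{sect:forms} we write down $2\times2$ matrices $\omega_{ij}$ of
holomorphic $1$-forms on $Y$ which satisfy $\omega_{ij}\wedge\omega_{jk}=0$.
The formula was suggested by Katz's middle convolution \cite{Ka}, but it is
verified directly. All the higher rank statements are deduced from these
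relations in \S\ref{sect:lie}.

It then remains to rule out pencils. We compute $H^1(Y,\C)$ in
\S\ref{sect:h1}, and finish the proof in \S\ref{sect:pencils}. There we borrow
from the work of Dimca and Papadima on Torelli groups \cite{DP13} the idea of
controlling resonance by a connected group of symmetries.

\subsection{Notations and conventions}
We write $\e(r)=\exp(2\pi\sqrt{-1}\,r)$, and we identify scalars with scalar
matrices. The group of $m$-th roots of unity is $\mu_m$, and $\I$ is the binary
icosahedral group, which is perfect of order $120$. A \emph{reflection} is a
linear map of finite order whose fixed space is a hyperplane. The Galois
conjugate of a representation $U$ by $\sigma\in\operatorname{Aut}(\C)$ is
written $U^\sigma$. Loops are composed from right to left. A property holds at
a \emph{very general} point if it holds off a countable union of proper
analytic subsets.

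\section{An icosahedral surface}
\label{sect:surface}

In this section we define the surface $Y$, and check that it is smooth.

\subsection{A hypergeometric system}
Set $\alpha=1/60$ and $\beta=29/60$, and consider the matrices
\begin{gather*}
N_p=\begin{pmatrix} 1/3&0\\ \alpha&0\end{pmatrix},\qquad
N_q=\begin{pmatrix} -4/5&\beta\\ 0&0\end{pmatrix},\qquad
N_0=\begin{pmatrix} \beta&-\beta\\ -\alpha&\alpha\end{pmatrix},\\
N'_p=\begin{pmatrix} 0&\beta\\ 0&4/5\end{pmatrix},\qquad
N'_q=\begin{pmatrix} 0&0\\ \alpha&-1/3\end{pmatrix}.
\end{gather*}
Each has rank one, and $N_0$ has trace $1/2$. They satisfy
\begin{equation}
\label{eq:id1}
N'_q=N_p-\tfrac13,\qquad N'_p=N_q+\tfrac45,\qquad N_p+N_q+N_0=\alpha,
\end{equation}
and therefore also
\begin{equation}
\label{eq:id2}
N'_p+N'_q+N_0=\beta,\quad N_p+N'_p+N_0=\tfrac{49}{60},\quad
N_q+N'_q+N_0=-\tfrac{19}{60}.
\end{equation}
For distinct points $p,q\in\C$, put
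\[
\Omega_{p,q}=N_p\frac{dx}{x-p}+N_q\frac{dx}{x-q}+N'_p\frac{dy}{y-p}
+N'_q\frac{dy}{y-q}+N_0\frac{d(x-y)}{x-y}.
\]

\begin{lemma}
\label{lem:flat}
The system $dJ=\Omega_{p,q}J$ is integrable. Its residues along $x=\infty$ and
$y=\infty$ are the scalars $-\alpha$ and $-\beta$.
\end{lemma}

\begin{proof}
Let $\tau=\frac{(x-p)(y-q)}{(p-q)(x-y)}$, so that
$\tau-1=\frac{(x-q)(y-p)}{(p-q)(x-y)}$. By \eqref{eq:id1}, the form
$\Omega_{p,q}$ differs from $N_p\dlog\tau+N_q\dlog(\tau-1)$ by a closed scalar
form. This gives the first claim. The second follows from \eqref{eq:id1} and
\eqref{eq:id2}.
\end{proof}

\subsection{An arrangement of thirteen curves}
\label{subsec:arr}
Fix a set $S=\{p_1,q_1,p_2,q_2,p_3,q_3\}$ of six distinct points of $\C$. Let
$D\subset\PP^1\times\PP^1$ be the union of the diagonal $\Delta$ and the lines
$x=s$ and $y=s$, for $s\in S$. Let $M$ be the complement of $D$, and set
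$M^\circ=M\cap\C^2$.

We fix generators for $\pi_1(M)$. After a diffeomorphism of $\C$, we may
picture $S$ on the imaginary axis, in the listed order from top to bottom, and
take $(x,y)=(-1,1)$ as basepoint. Let $t_s$ be the loop in which $x$ runs along
the straight segment to $s$, circles it positively, and returns. Let $t'_s$ be
the analogous loop for $y$. Let $\delta$ be the loop in which $x$ circles $y$
along an arc passing above $S$; it is homotopic to the loop in which $y$
circles $x$ along the same arc. These loops lie in $M^\circ$, and they generate
$\pi_1(M)$. Put
\[
a_i=t_{p_i}t_{q_i},\qquad a'_i=t'_{q_i}t'_{p_i}.
\]
The following relations hold in $\pi_1(M)$:
\begin{gather}
\label{eq:comm}
t_s\,t'_{s'}=t'_{s'}\,t_s\qquad\text{for $s\ne s'$},\\
\label{eq:prod}
a_1a_2a_3=\delta^{-1}=a'_3a'_2a'_1 .
\end{gather}
The first holds because the two segments are disjoint. The second consists of
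the product relations in the punctured spheres $y=1$ and $x=-1$.

For $s\ne s'$, the loops $t_s$ and $t'_{s'}$ are the two meridians generating
the local fundamental group at the double point $(s,s')$ of $D$. The local
group at the triple point $(s,s)$ is generated by $t_s$, $t'_s$, and a
conjugate of $\delta$. Their product $z_s$, in a suitable order, is central in
the local group; it is represented by a small circle in a general line through
$(s,s)$.

Let $\porb$ be the quotient of $\pi_1(M)$ by the relations
\begin{equation}
\label{eq:orders}
t_{p_i}^3=t_{q_i}^5=(t'_{p_i})^5=(t'_{q_i})^3=\delta^2=1 .
\end{equation}

\subsection{Monodromy}
Let $J_i$ be a fundamental solution of $dJ=\Omega_{p_i,q_i}J$. Continuation
along $\gamma\in\pi_1(M^\circ)$ sends $J_i$ to $J_i\rho_i(\gamma)$. This
defines a representation $\rho_i$ on $V_i=\C^2$.

If $s\notin\{p_i,q_i\}$, then $t_s$ and $t'_s$ act trivially on $V_i$. The
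loops $t_{p_i}$, $t_{q_i}$, $t'_{p_i}$, $t'_{q_i}$, $\delta$ act as
reflections, with determinants $\e(1/3)$, $\e(1/5)$, $\e(4/5)$, $\e(2/3)$,
$-1$. Comparing residues at the double points $(p_i,q_i)$ and $(q_i,p_i)$ by
means of \eqref{eq:id1}, and using the residue at $x=\infty$, we find that
\begin{equation}
\label{eq:mono}
t'_{q_i}=\e(-\tfrac13)\,t_{p_i},\qquad t'_{p_i}=\e(\tfrac45)\,t_{q_i},\qquad
\delta a_i=\e(\alpha)\qquad\text{on $V_i$}.
\end{equation}

\begin{lemma}
\label{lem:group}
The group $G_i\subset\GL(V_i)$ generated by $t_{p_i}$ and $t_{q_i}$ is
$\mu_{15}\times\I_i$, where $\I_i\subset\SL(V_i)$ is a copy of $\I$. We get the
same group if we replace $t_{p_i}$ by $t'_{q_i}$, or $t_{q_i}$ by $t'_{p_i}$,
or both.
\end{lemma}

\begin{proof}
Write $t_{p_i}=\e(2/3)g$ and $t_{q_i}=\e(3/5)h$, with $g,h\in\SL(V_i)$. By
\eqref{eq:mono}, the elements $g$, $h$, $gh$ have orders $3$, $5$, $2$ in
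$\PGL(V_i)$. Hence $g$ and $h$ generate a copy $\I_i$ of $\I$. Let $\zeta$ and
$\xi$ be primitive roots of unity of orders $3$ and $5$. The group generated by
$\zeta g$ and $\xi h$ has commutator subgroup $\I_i$, so it equals
$\mu_{15}\times\I_i$. By \eqref{eq:mono}, this covers all four cases.
\end{proof}

By Lemma \ref{lem:flat}, the meridians of the two lines at infinity act on
$V_1\oplus V_2\oplus V_3$ by scalars. We thus obtain a homomorphism
$\porb\to\PGL_6(\C)$. The scalars in $G_i$ form the group $\mu_{30}$, so the
image is the finite group
\[
\G=(G_1\times G_2\times G_3)/\mu_{30},
\]
where $\mu_{30}$ is embedded diagonally.

\subsection{The surface}
Let $Y=Y_S$ be the normalization of $\PP^1\times\PP^1$ in the Galois cover of
$M$ defined by $\pi_1(M)\to\G$. It is a connected, normal projective surface on
which $\G$ acts.

\begin{prop}
\label{prop:smooth}
The surface $Y$ is smooth, and $\pi_1(Y)=\ker(\porb\to\G)$.
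\end{prop}

\begin{proof}
The orders of the meridians in $\G$ are exactly those in \eqref{eq:orders}, and
$Y$ is smooth over the smooth points of $D$. Let $w$ be a singular point of
$D$. Let $L$ be the local fundamental group of $M$ at $w$, modulo the powers of
meridians from \eqref{eq:orders}. The link of a point of $Y$ over $w$ has
fundamental group $\ker(L\to\G)$. A normal surface point with simply connected
link is smooth \cite{Mu}, so it is enough to show that $L$ injects into $\G$.

For some $j$, neither coordinate of $w$ lies in $\{p_j,q_j\}$. Then $L$ fixes a
non-zero vector of $V_j$. Hence an element of $\ker(L\to\G)$ acts trivially on
$V_1\oplus V_2\oplus V_3$, and we only need to see that the action of $L$ on
this space is faithful. At a double point this is clear, since the two
generators act as commuting reflections with distinct fixed hyperplanes.

Suppose $w=(s,s)$ with $s\in\{p_i,q_i\}$. Then $L$ is generated by elements of
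orders $2,3,5$ whose product is central. So $L$ is a central extension of the
alternating group $\mathfrak{A}_5$, and its abelianization has order at most
$30$. Its commutator subgroup is a perfect central extension of
$\mathfrak{A}_5$, and thus has order at most $120$. Therefore $|L|\le3600$. On
the other hand, $\rho_i(L)$ contains the group $G_i$ of order $1800$, by Lemma
\ref{lem:group}. It also contains an element of determinant $-1$, which cannot
lie in $G_i$. Hence $\rho_i$ is faithful on $L$.

The formula for $\pi_1(Y)$ now follows from van Kampen's theorem.
\end{proof}

\section{Matrices of holomorphic one-forms}
\label{sect:forms}

We now construct the forms from which all our flat connections are assembled.

\subsection{The basic relations}
For distinct $i,j\in\{1,2,3\}$, put
\begin{equation}
\label{eq:omega}
\eta_{ij}(z)=\dlog\frac{z-q_i}{z-p_j},\qquad
\omega_{ij}=J_i^{-1}
\begin{pmatrix}\eta_{ij}(x)&0\\0&\eta_{ij}(y)\end{pmatrix}J_j .
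\end{equation}
Continuation along $\gamma$ sends $\omega_{ij}$ to
$\rho_i(\gamma)^{-1}\omega_{ij}\rho_j(\gamma)$. Hence $\omega_{ij}$ is
single-valued on the preimage $Y^\circ\subset Y$ of $M^\circ$.

\begin{theorem}
\label{thm:forms}
The $24$ entries of the matrices $\omega_{ij}$ extend to linearly independent
holomorphic $1$-forms on $Y$. Moreover,
\begin{equation}
\label{eq:key}
\omega_{ij}\wedge\omega_{jk}=0\qquad\text{whenever $i\ne j$ and $j\ne k$.}
\end{equation}
\end{theorem}

The case $i=k$ is allowed in \eqref{eq:key}. The main point is the extension,
for which we need some local estimates.

\subsection{Local exponents}
Let $J$ be a fundamental solution for $\Omega_{p,q}$. Take coordinates $(u,v)$
at a general point of a polar curve $u=0$, with residue $N$. The matrix $N$ is
diagonalizable, with real eigenvalues $\lambda_-\le\lambda_+<\lambda_-+1$. By
the local theory of logarithmic connections \cite{De70},
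\begin{equation}
\label{eq:local}
J=P(u,v)\,u^{N}C,
\end{equation}
with $P$ holomorphic and invertible, and $C$ constant. Taking residues in
$dJ=\Omega_{p,q}J$ shows that $P(0,v)$ commutes with $N$.

All estimates below are for $u\to0$ with bounded argument. By \eqref{eq:local},
the rows $r_1,r_2$ of $J$ are $O(|u|^{\lambda_-})$, and the columns $c_1,c_2$
of $J^{-1}$ are $O(|u|^{-\lambda_+})$. Since $P$ commutes with $N$ modulo $u$,
these bounds can be improved in two cases. If the $k$-th coordinate vector is a
left eigenvector of $N$ for $\lambda_+$, then $r_k=O(|u|^{\lambda_+})$. If it
is a right eigenvector for $\lambda_-$, then $c_k=O(|u|^{-\lambda_-})$.
Inspection of the four triangular residues gives the following exponents:
\begin{equation}
\label{eq:table}
\begin{array}{c|cccc}
 & r_1 & c_1 & r_2 & c_2\\ \hline
x=p & 1/3 & -1/3 & 0 & 0\\
x=q & -4/5 & 4/5 & 0 & 0\\
y=p & 0 & 0 & 4/5 & -4/5\\
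y=q & 0 & 0 & -1/3 & 1/3
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
We claim that at a general point of each curve $u=0$ in the complement of
$M^\circ$,
\begin{equation}
\label{eq:est}
\omega_{ij}=O(|u|^{\epsilon-1})\,du+O(1)\,dv\qquad\text{for some $\epsilon>0$.}
\end{equation}
The cover is locally given by $u=\tilde u^m$, and an estimate of this shape
persists after pulling back. A single-valued holomorphic form satisfying it
extends across $\tilde u=0$. Thus the claim implies that $\omega_{ij}$ is
holomorphic off a finite subset of $Y$, and hence on all of $Y$.

To prove the claim, write
\[
\omega_{ij}=c_1r_1\,\eta_{ij}(x)+c_2r_2\,\eta_{ij}(y),
\]
where the columns are those of $J_i^{-1}$ and the rows are those of $J_j$.
Along a line $x=s$, at most one of $J_i$ and $J_j$ is singular. By
\eqref{eq:table}, the second summand is $O(1)\,dy$. The first summand is
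$O(|x-s|^{\kappa})\,dx$, where
\[
\kappa=-\tfrac13,\quad \tfrac45-1,\quad \tfrac13-1,\quad -\tfrac45
\qquad\text{for}\qquad s=p_i,\quad q_i,\quad p_j,\quad q_j,
\]
and $\kappa=0$ for the other two points. Along a line $y=s$ the two summands
exchange roles, and the four exponents are $-\tfrac45$, $\tfrac13-1$,
$\tfrac45-1$, $-\tfrac13$. All these numbers are greater than $-1$.

Along the diagonal, take $u=x-y$ and $v=y$, and write
\[
\omega_{ij}=J_i^{-1}J_j\,\eta_{ij}(y)+c_1r_1\big(\eta_{ij}(x)-\eta_{ij}(y)\big).
\]
Both systems have residue $N_0$, with eigenvalues $0$ and $1/2$. Up to constant
factors, $J_i^{-1}J_j$ equals $u^{-N_0}P_i^{-1}P_j\,u^{N_0}$. This is bounded,
because $P_i^{-1}P_j$ commutes with $N_0$ modulo $u$. Furthermore,
$c_1r_1=O(|u|^{-1/2})$ and
$\eta_{ij}(x)-\eta_{ij}(y)=O(1)\,du+O(|u|)\,dv$. So \eqref{eq:est} holds.

Along a line at infinity, the two systems have the same scalar residue. The
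factors $u^N$ cancel, and $\eta_{ij}$ is regular at $\infty$. This proves the
claim.

In the product $\omega_{ij}\wedge\omega_{jk}$, the factors $J_j$ and $J_j^{-1}$
cancel. Relation \eqref{eq:key} then follows from $dx\wedge dx=dy\wedge dy=0$.
Finally, the entries of $\omega_{ij}$ span a non-zero quotient of the
$\G$-module $V_i^*\otimes V_j$. These six modules are irreducible and pairwise
non-isomorphic, which gives linear independence.
\end{proof}

\begin{remark}
Here is the origin of these formulas; it is not used in the proofs. The system
$\Omega_{p,q}$ governs the Euler integrals attached to
\[
(z-x)^{\alpha}(z-y)^{\beta}\cdot(z-p)^{19/60}(z-q)^{11/60}.
\]
So $V_1,V_2,V_3$ arise from three rank $1$ local systems on the $z$-line by one
and the same middle convolution \cite{Ka}. Convolution carries extensions to
extensions. The forms $\omega_{ij}$ are modeled on the resulting extension
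classes, and \eqref{eq:key} reflects the absence of holomorphic $2$-forms on a
curve.
\end{remark}

\section{Holonomy Lie algebras}
\label{sect:lie}

In this section we derive the higher rank statements from Theorem
\ref{thm:forms}. They hold for every choice of $S$.

\subsection{A flat connection over a path algebra}
Consider the quiver with vertices $1,2,3$ and one arrow $b_{ij}$ from $j$ to
$i$, for each $i\ne j$. Let $\Lambda$ be its path algebra, with vertex
idempotents $e_i$, so that $b_{ij}=e_ib_{ij}e_j$. Set
\[
\omega_\Lambda=\sum_{i\ne j}\omega_{ij}\otimes b_{ij}
\in H^0(Y,\Omega^1_Y)\otimes M_2(\Lambda).
\]
By \eqref{eq:key}, we have $\omega_\Lambda\wedge\omega_\Lambda=0$. By
\eqref{eq:holo}, this flat connection defines a morphism of graded Lie algebras
$\h(Y)\to M_2(\Lambda)$. Since the entries of the matrices $\omega_{ij}$ are
linearly independent, its image is the Lie subalgebra $\fl$ generated by the
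six subspaces $M_2(\C)\,b_{ij}$.

\begin{lemma}
\label{lem:paths}
If $w$ is a path with distinct endpoints, then $M_2(\C)\,w\subseteq\fl$.
\end{lemma}

\begin{proof}
We argue by induction on the length, the case of an arrow being clear. Write
$w=b_{ij}w'$, where $w'$ is a path from $k\ne i$ to $j$. Note that
$w'b_{ij}=0$. If $k\ne j$, then $w'\in\fl$ by induction, and
$Xw=[Xb_{ij},w']$ lies in $\fl$ for all $X\in M_2(\C)$.

If $k=j$, write $w'=b_{jl}w''$. The path $w''$ runs from $j$ to $l\ne j$, so
the induction hypothesis applies to it. Given $a,c\in\{1,2\}$, let $\bar c$ be
the index different from $c$. Since $E_{\bar cc}E_{\bar c\bar c}=0$, we have
\[
\big[E_{a\bar c}\,b_{ij},[E_{\bar c\bar c}\,b_{jl},E_{\bar cc}\,w'']\big]
=[E_{a\bar c}\,b_{ij},E_{\bar cc}\,w']=E_{ac}\,w. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lcs}]
Since $Y$ is formal, the rank in question equals the dimension of the degree
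$k$ part of $\h(Y)$, see \cite{DGMS, Su}. There are $3\cdot2^{k-1}$ paths of
length $k-1$. Each has two continuations, at most one of which is closed. By
Lemma \ref{lem:paths}, the degree $k$ part of $\fl$ has dimension at least
$4\cdot3\cdot2^{k-1}$.
\end{proof}

\subsection{Matrix quotients}
\label{subsec:quot}
We now specialize $\omega_\Lambda$ along representations of the quiver.

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{m2}]
Write $n=2d$. As $d-2\ge m$, we may choose generators $r_2,\dots,r_{d-1}$ of
$R$. Color the indices $1,2,\dots,d$ by $3,1,2,1,2,\dots$, in this order. Let
$\varepsilon_i\in M_d(R)$ be the sum of the $E_{kk}$ with $k$ of color $i$. Put
\[
T=\sum_{k=1}^{d-1}E_{k+1,k},\qquad B=E_{1d}+\sum_{k=2}^{d-1}r_kE_{1k}.
\]
Define an algebra map $\varphi\colon\Lambda\to M_d(R)$ by
$\varphi(e_i)=\varepsilon_i$ and
$\varphi(b_{ij})=\varepsilon_i(T+B)\varepsilon_j$.

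We claim that $\varphi$ is onto. Since $\varepsilon_i(T+B)\varepsilon_i=0$ for
all $i$, the image contains $T+B$. It also contains $E_{11}=\varepsilon_3$.
Hence it contains $B=E_{11}(T+B)$ and $T$, then $E_{k1}=T^{k-1}E_{11}$ and
$r_kE_{11}=BE_{k1}$, and thus $RE_{11}$. Finally, $BT^{d-k}$ is the sum of
$E_{1k}$ and an $R$-linear combination of the $E_{1l}$ with $l<k$. By induction
the image contains every $E_{1k}$, and the claim follows.

Extend $\varphi$ to a map $M_2(\Lambda)\to M_n(R)$. The coloring divides
$M_n(R)$ into blocks, and at least two colors occur. By Lemma \ref{lem:paths},
the Lie algebra $\varphi(\fl)$ contains all the off-diagonal blocks; by
definition, it is generated by elements of these blocks. If $k\ne l$ have the
same color, then $rE_{kl}=[rE_{kh},E_{hl}]$ for any $h$ of another color. Hence
$\varphi(\fl)=\sl_n(R)$.
\end{proof}

\subsection{Higher rank resonance and monodromy}
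Take $R=\C$ in \S\ref{subsec:quot}, and let
\[
\omega=\sum_{i\ne j}\omega_{ij}\otimes\varphi(b_{ij}).
\]
This is a closed holomorphic $1$-form with $\omega\wedge\omega=0$, and its
periods generate $\sl_n$.

\begin{proof}[Proof of Theorem \ref{thm:reps}]
Part \eqref{r1}. Write $\C^n=\bigoplus_j\C^2\otimes\varepsilon_j\C^d$. For
$k\ne j$, $v\in\C^2$, and $w\in\varepsilon_j\C^d$, the element
$\omega_{jk}v\otimes w$ of $A^1\otimes\C^n$ is a cocycle, by \eqref{eq:key}. By
linear independence, these cocycles span a space of dimension $2n$. The space
of coboundaries has dimension at most $n$.

Part \eqref{r2}. Let $\gamma_1,\dots,\gamma_r$ generate $\pi_1(Y)$. For small
$s$, we have
\[
X_k:=\log\varrho_s(\gamma_k)=s\int_{\gamma_k}\omega+O(s^2).
\]
Generating $\sl_n$ is an open condition, so the $X_k$ generate $\sl_n$ for
small $s\ne0$. The Lie algebra of the Zariski closure of the image of
$\varrho_s$ is stable under each $\operatorname{Ad}\varrho_s(\gamma_k)$, and
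hence under its logarithm $\operatorname{ad}X_k$. It is therefore an ideal of
$\sl_n$.

Suppose this ideal is zero, so that the image is finite. By
\cite[Theorem 8.16]{Ra}, there is a neighborhood of $1$ in $\SL_n(\C)$ such
that every discrete subgroup generated by elements of this neighborhood lies in
a connected nilpotent subgroup. For small $s$, Lie's theorem then gives a
common eigenvector for the $\varrho_s(\gamma_k)$, and thus for the $X_k$. This
is a contradiction.

Part \eqref{r3}. Suppose there is such a factorization. A component of a
general fiber gives a smooth projective curve $C$ and a non-constant map
$C\to Y$ whose image meets $Y^\circ$, such that $\varrho_s$ is projectively
trivial on $\pi_1(C)$. All solutions of $dX=s[\omega,X]$ on $C$ are then
single-valued, and hence constant. As $\omega$ is traceless, it follows that
$\omega$ pulls back to zero on $C$. On the other hand, \eqref{eq:omega} shows
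that no $\omega_{ij}$ vanishes on a non-zero tangent vector of $Y^\circ$. This
is a contradiction.
\end{proof}

\section{The first cohomology group}
\label{sect:h1}

Our next goal is to determine the $\G$-module $H^1(Y,\C)$. By Proposition
\ref{prop:smooth},
\begin{equation}
\label{eq:transfer}
(H^1(Y,\C)\otimes U)^{\G}=H^1(\porb,U)
\end{equation}
for every complex representation $U$ of $\G$.

\subsection{Some representation theory}
The following lemma singles out the Galois conjugates of $V_i$ among the
representations of $G_i$. We drop the index $i$.

\begin{lemma}
\label{lem:refl}
Let $U$ be a non-trivial irreducible representation of $G$. Suppose that
$t_pt_q$ has an eigenvector $v\in U$ such that
\begin{equation}
\label{eq:quad}
(t_p-1)(t'_q-1)v=0\qquad\text{and}\qquad(t_q-1)(t'_p-1)v=0.
\end{equation}
Then $U$ is a Galois conjugate of $V$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono} and Schur's lemma, $t'_q=\zeta t_p$ and $t'_p=\xi t_q$ on
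$U$, for some $\zeta\in\mu_3$ and $\xi\in\mu_5$. So \eqref{eq:quad} shows that
$\spn\{v,t_p^{-1}v\}$ is stable under $t_p$, and that $\spn\{v,t_qv\}$ is
stable under $t_q$. These subspaces coincide, because $v$ is an eigenvector of
$t_pt_q$. Hence both are equal to $U$.

Suppose $\dim U=1$. Then $U$ factors through the determinant of $V$, so
$t'_q=t_p^{-1}$ and $t'_p=t_q^{-1}$ on $U$. Now \eqref{eq:quad} forces $U$ to
be trivial, which is excluded.

Thus $\dim U=2$, and $v$ is a cyclic vector for both $t_p$ and $t_q$. By
\eqref{eq:quad}, they act as reflections, necessarily of orders $3$ and $5$.
The product $t_pt_q$ has scalar square, by \eqref{eq:mono}, and it is not
scalar, by irreducibility. So it has trace zero. An irreducible pair of
$2\times2$ matrices is determined up to conjugacy by the two characteristic
polynomials and the trace of the product. Since $\operatorname{Aut}(\C)$ acts
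transitively on pairs of primitive roots of unity of orders $3$ and $5$, the
lemma follows.
\end{proof}

\subsection{Cocycles}
Let $F_i\subset\porb$ be the subgroup generated by $t_{p_i}$ and $t_{q_i}$, and
let $F'_i$ be the one generated by $t'_{p_i}$ and $t'_{q_i}$. These six
subgroups generate $\porb$. By \eqref{eq:comm}, $F_i$ commutes with $F'_j$ for
$i\ne j$.

\begin{theorem}
\label{thm:h1}
Every irreducible constituent of the $\G$-module $H^1(Y,\C)$ has the form
$(V_i\otimes V_j^*)^\sigma$, with $i\ne j$.
\end{theorem}

\begin{proof}
The stated list is closed under duality. By \eqref{eq:transfer}, we must show
that $H^1(\porb,U)=0$ for every irreducible representation $U$ of $\G$ that is
not on the list.

Write $U=U_1\otimes U_2\otimes U_3$, where $U_i$ is an irreducible
representation of $G_i$. The groups $F_i$ and $F'_i$ act only on the factor
$U_i$, and each of them maps onto $G_i$. Let $c$ be a cocycle, so that
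$c(gh)=c(g)+gc(h)$. Write $\partial v$ for the coboundary $g\mapsto(g-1)v$. We
begin with three observations.
\begin{enumerate}
\item[(a)] If $U_k$ is trivial, then $c$ vanishes on $F_k$ and $F'_k$. Indeed,
these groups act trivially, and are generated by elements of finite order.
\item[(b)] If $i\ne j$ and $U_i,U_j$ are non-trivial, then $c=\partial v_{ij}$
on both $F_i$ and $F'_j$, for some $v_{ij}\in U$. Indeed,
$H^1(F_i\times F'_j,U)=0$ by the K\"unneth formula. Since neither group has
non-zero invariants, $v_{ij}$ is determined by $c|_{F_i}$, and also by
$c|_{F'_j}$.
\item[(c)] If $c=0$ on one of the groups $F_i,F'_i$, and $c=\partial v$ on the
other, then $v$ satisfies \eqref{eq:quad} for the index $i$. Indeed, if $t$ and
$t'$ commute, $c(t)=0$, and $c(t')=(t'-1)v$, then $c(tt')=c(t't)$ reads
$(t-1)(t'-1)v=0$. Now use \eqref{eq:comm}.
\end{enumerate}
We distinguish cases according to the number of non-trivial factors. If there
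are none, then $c=0$ by (a).

\emph{Three non-trivial factors.} By (b), we have
$v_{12}=v_{13}=v_{23}=v_{21}=v_{31}=v_{32}$. So $c$ is a coboundary.

\emph{Two non-trivial factors}, say $U_i$ and $U_j$ with $i<j$. After
subtracting $\partial v_{ij}$, we may assume that $c=0$ on $F_i$ and $F'_j$,
and that $c=\partial v$ on $F_j$ and $F'_i$. By (a) and \eqref{eq:prod}, the
elements $a_ia_j$ and $a'_ja'_i$ act in the same way on $U$, and $c$ takes the
same value on them. Thus $a_i(a_j-1)v=a'_j(a'_i-1)v$, that is,
\begin{equation}
\label{eq:match}
a_iv=a'_jv .
\end{equation}
If $v=0$, then $c=0$. Otherwise, write $v=\sum v_k\otimes w_k$, where
$\{w_k\}$ is an eigenbasis for $a'_j$ on $U_j$. By \eqref{eq:match} and (c),
any non-zero $v_k$ satisfies the hypothesis of Lemma \ref{lem:refl}. Hence
$U_i\cong V_i^\sigma$ for some $\sigma$. The same argument applies to $U_j$,
since $a'_j$ acts on it as a scalar multiple of $a_j$. So $U_j\cong V_j^{\sigma'}$
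for some $\sigma'$. As the diagonal subgroup $\mu_{30}$ acts trivially on $U$,
the automorphisms $\sigma$ and $\sigma'$ are complex conjugate on
$\Q(\mu_{30})$. Therefore $U\cong(V_i\otimes V_j^*)^\sigma$.

\emph{One non-trivial factor}, say $U_i$. Consider the affine action of $\porb$
on $U$ defined by $c$. By (a) and \eqref{eq:prod}, both $a_i$ and $a'_i$ act as
$\delta^{-1}$. By \eqref{eq:orders}, each of $F_i$ and $F'_i$ then acts through
the $(2,3,5)$ triangle group $\mathfrak{A}_5$, and so has a fixed point. We may
thus assume that $c=0$ on $F_i$ and $c=\partial v$ on $F'_i$. From
$c(a'_i)=c(a_i)=0$ we get $a_iv=a'_iv=v$. No Galois conjugate of $V_i$ factors
through $\mathfrak{A}_5$. Hence (c) and Lemma \ref{lem:refl} give $v=0$, and so
$c=0$.
\end{proof}

\begin{remark}
Each of the $24$ modules $(V_i\otimes V_j^*)^\sigma$ occurs exactly twice, so
that $b_1(Y)=192$. Indeed, the solutions of \eqref{eq:match} form a space of
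dimension at most $2$. The entries of $\omega_{ij}$ and of
$\overline{\omega}_{ji}$ span two independent copies of the same module, and
multiplicities in $H^1(Y,\C)$ are Galois invariant.
\end{remark}

\section{Absence of pencils}
\label{sect:pencils}

In this last section we complete the proof of Theorem \ref{thm:main}. Curves of
genus at least $2$ and elliptic curves call for different arguments.

\subsection{Curves of higher genus}
The group $\I^3=\I_1\times\I_2\times\I_3$ acts on $Y$ through $\G$. The
representations in Theorem \ref{thm:h1} are so small that the kernel of the cup
product cannot distinguish this finite group from a connected one.

\begin{prop}
\label{prop:genus2}
For every $S$, the surface $Y$ does not map onto a curve of genus at least $2$.
\end{prop}

\begin{proof}
Let $W$ and $W'$ be the two irreducible $2$-dimensional representations of
$\I$. They embed $\I^3$ in the connected group $H=(\SL(W)\times\SL(W'))^3$. By
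Theorem \ref{thm:h1}, the $\I^3$-module $H^1(Y,\C)$ is a sum of modules
$W_i\otimes W_j$ and $W'_i\otimes W'_j$ with $i\ne j$, where subscripts
indicate which factor acts. So the action of $\I^3$ on $H^1(Y,\C)$ extends to a
linear action of $H$.

The irreducible $H$-constituents of $\bigwedge^2H^1(Y,\C)$ are external tensor
products of three modules from the list
\[
\C,\quad W,\quad W',\quad \Sym^2W,\quad \Sym^2W',\quad W\otimes W'.
\]
These six modules remain irreducible and pairwise non-isomorphic when
restricted to $\I$. Hence every $\I^3$-submodule of $\bigwedge^2H^1(Y,\C)$ is
stable under $H$. This applies to the kernel of the cup product. It follows
that $H$ preserves $\RR^1_1(Y)$. Being connected, $H$ preserves each
irreducible component of this variety.

Suppose $Y$ maps onto a curve of genus at least $2$. By Stein factorization,
there is such a map $f\colon Y\to C$ with connected fibers. The subspace
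$f^*H^1(C,\C)$ is a component of $\RR^1_1(Y)$, so it is stable under $\I^3$.
Since this subspace determines $f$, the action of $\I^3$ descends to $C$.

Choose $i\ne j$ such that $H^1(C,\C)$ contains $W_i\otimes W_j$ or
$W'_i\otimes W'_j$. Let $k$ be the third index, and put $C'=C/\I_k$. Then
$H^1(C',\C)$ is a non-zero sum of copies of these two modules. The central
involution $\iota$ of $\I_i$ acts on it by $-1$, so $C'/\iota\cong\PP^1$.

The group $\I_i\times\I_j$ acts on this projective line. If $\I_i$ acts
non-trivially, its image is an icosahedral subgroup of $\PGL_2(\C)$, whose
centralizer is trivial. So one of the two factors acts trivially on $\PP^1$.
That factor acts on $C'$ through a group of order at most $2$. Being perfect,
it acts trivially on $C'$. This contradicts the description of $H^1(C',\C)$.
\end{proof}

\subsection{Elliptic curves}
To exclude elliptic curves, we restrict to the preimage of the diagonal. We
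will need a fact about cyclic covers of the line. Let $\lambda$ and $\mu$ be
roots of unity such that
\begin{equation}
\label{eq:lm}
\lambda\mu=-1\qquad\text{and}\qquad\lambda/\mu=\e(2/15).
\end{equation}
Given distinct points $s_1,\dots,s_4\in\C$, let $\psi$ be the character of
$\pi_1(\PP^1\setminus\{s_1,\dots,s_4\})$ with local monodromies
$\lambda,\mu,\lambda^{-1},\mu^{-1}$. Let $C_\psi\to\PP^1$ be the associated
cyclic branched cover. The eigenspaces of the Galois conjugates of $\psi$ add
up to a rational Hodge substructure $H_\psi\subseteq H^1(C_\psi,\Q)$.

\begin{lemma}
\label{lem:prym}
For very general $s_1,\dots,s_4$, the Hodge structure $H_\psi$ has no
$2$-dimensional Hodge substructure.
\end{lemma}

\begin{proof}
The curves $C_\psi$, written in the form $w^m=\prod(z-s_k)^{m_k}$, form a
family over the configuration space of four points. At a very general point,
the Mumford--Tate group contains a finite-index subgroup $K$ of the monodromy
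group \cite[Proposition 7.5]{De72}. Hence every Hodge substructure of $H_\psi$
is stable under $K$.

The $\psi$-eigenspace $E$ has dimension $2$, and its monodromy is that of a
Gauss hypergeometric equation, see \cite{DM}. Namely, the standard loop in
which $s_1$ circles $s_k$ acts by an operator $T_k$ such that $T_k-1$ has rank
at most $1$. Up to a common inversion, $\det T_k$ is the product of the local
monodromies at $s_1$ and $s_k$. The product of $T_2,T_3,T_4$, in a suitable
order, is scalar.

By \eqref{eq:lm}, the operators $T_2$ and $T_4$ are reflections of orders $2$
and $15$, and $T_3$ is unipotent. We have $T_3\ne1$, since $T_2$ and $T_4$ have
different projective orders. Choose a basis in which
$T_3=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Rescale $T_2$
to a matrix $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ of
determinant $1$. Its product with $T_3$ has trace $c$, and eigenvalues with
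ratio $\e(2/15)$. Therefore $c^2=2+2\cos(4\pi/15)$, which is irrational.

For a suitable $l>0$, both $T_3^l$ and $T_2T_3^lT_2^{-1}$ come from $K$. These
unipotent operators have distinct fixed lines, since $c\ne0$. So $E$ is an
irreducible $K$-module. Moreover,
\begin{equation}
\label{eq:trace}
\tr\big(T_3^l\,T_2T_3^lT_2^{-1}\big)=2-l^2c^2\notin\Q .
\end{equation}

Now let $H'\subseteq H_\psi$ be a $2$-dimensional Hodge substructure. As $H'$
is rational, its complexification has non-zero projection to $E$. By
irreducibility, this projection is an isomorphism of $K$-modules. Hence $K$ has
rational traces on $E$, contradicting \eqref{eq:trace}.
\end{proof}

\begin{prop}
\label{prop:genus1}
For very general $S$, the surface $Y$ does not map onto an elliptic curve.
\end{prop}

\begin{proof}
Suppose $f\colon Y\to C$ is such a map. The preimage of $\Delta$ is an ample
divisor, so one of its components dominates $C$. Let $Z$ be the normalization
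of this component. Then $H^1(C,\Q)$ embeds in the image of the restriction map
$H^1(Y,\Q)\to H^1(Z,\Q)$.

The stabilizer $\G_Z\subseteq\G$ is the image of the fundamental group of a
punctured tubular neighborhood of $\Delta\setminus S$. With suitable base
paths, it is generated by the central element $\delta$ and by the loops $z_s$
from \S\ref{subsec:arr}. The cover $Z\to\Delta$ is Galois, with group
$\G_Z/\langle\delta\rangle$ and with local monodromy $z_s$ at $s$.

By \eqref{eq:id2}, the loops $z_{p_i}$ and $z_{q_i}$ act on $V_i$ by the
scalars $\e(49/60)$ and $\e(-19/60)$. The other loops $z_s$ act on $V_i$ as
$\delta$. In particular, $\G_Z$ is abelian. Let $V_i^{\pm}$ be the eigenlines
of $\delta$. The $\delta$-invariant part of $V_i\otimes V_j^*$ is the sum of
the two characters
\[
\psi_{ij}^{\pm}=V_i^{\pm}\otimes(V_j^{\pm})^*.
\]
Their values on $z_{p_i},z_{q_i},z_{p_j},z_{q_j}$ are
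$\lambda,\mu,\lambda^{-1},\mu^{-1}$, where
\[
(\lambda,\mu)=\pm\big(\e(49/60),\e(-19/60)\big).
\]
Their values on the other two loops are $1$. Note that \eqref{eq:lm} holds for
either sign.

The restriction map is $\G_Z$-equivariant, and $\delta$ acts trivially on its
target. By Theorem \ref{thm:h1}, its image lies in the sum of the Hodge
substructures $H_\psi\subseteq H^1(Z,\Q)$, with $\psi=\psi_{ij}^{\pm}$. The
irreducible Hodge structure $H^1(C,\Q)$ therefore embeds in one of them. For
very general $S$, this contradicts Lemma \ref{lem:prym}.
\end{proof}

\subsection{Rank one jump loci}
We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{m1}]
Take $S$ very general. The first assertion follows from Propositions
\ref{prop:genus2} and \ref{prop:genus1}. Since $b_1(Y)>0$, it implies that
$\RR^1_1(Y)=\{0\}$. Every positive-dimensional component of $\VV^1_1(Y)$ is a
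translate of a torus pulled back from a curve of positive genus \cite{Be, Ar}.
Hence $\VV^1_1(Y)$ is finite.

By a theorem of Delzant \cite{Dz}, every non-zero class in $H^1(Y,\mathbb{R})$
outside the Bieri--Neumann--Strebel invariant is pulled back along a
holomorphic map to a hyperbolic orbifold curve. The underlying curve would have
positive genus, so there are no such classes. By \cite{BNS}, this means that
the commutator subgroup of $\pi_1(Y)$ is finitely generated.
\end{proof}

\subsection{Discussion}
The projection $x\colon Y\to\PP^1$ has six multiple fibers. Consequently, some
finite \'etale covers of $Y$ do fiber over curves of higher genus. By Theorem
\ref{thm:reps}\eqref{r3}, the representations $\varrho_s$ factor through none
of these fibrations. We do not know whether Theorem \ref{thm:main}\eqref{m2}
can hold for a manifold all of whose finite covers have vanishing resonance.

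For a projective manifold $X$ with $\RR^1_1(X)=\{0\}$, the Lie algebra $\h(X)$
cannot map onto $\sl_2$, by \cite{MPPS}, while it can map onto $\sl_4$, by
Theorem \ref{thm:main}. Our methods do not decide the case of $\sl_3$.

\end{document}
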